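\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{question}[lemma]{Question}
\newtheorem{setup}[lemma]{Setup}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Ch}{\mathcal{C}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title[Commuting conjugates and bounded cohomology]{Commuting conjugates and the vanishing of bounded cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
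We prove that every group with commuting conjugates has vanishing bounded cohomology in all positive degrees with all separable dual coefficients. This removes the cyclicity assumption from the criterion of Campagnolo, Fournier-Facio, Lodha and Moraschini, and is new already for trivial real coefficients. More generally, the conjugates need only commute up to an amenable subgroup, and the coefficients may be any dual module whose predual does not contain $\ell^1$. Every bounded $n$-cocycle $c$ has a primitive of norm at most $n\|c\|_\infty$. We show that the constant $n$ is optimal in every degree and that the restriction on $\ell^1$ cannot be dropped. The same method proves that binate groups have vanishing bounded cohomology with all reflexive coefficients.
\end{abstract}

\maketitle

\section{Introduction}

A group is amenable exactly when its bounded cohomology vanishes in positive degrees for all dual coefficients \cite{Johnson}. For smaller classes of coefficients, vanishing can also be caused by the possibility of moving subgroups away from themselves. The first instance is the theorem of Matsumoto and Morita that $\Homeo_c(\R^n)$ is \emph{boundedly acyclic}, meaning that $H^k_b(-;\R)$ vanishes for all $k\geq1$ \cite{MM}. Monod later proved vanishing with all separable dual coefficients for the wreath products $\Lambda\wr\Z$ \cite{Monod22}.

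The most basic displacement property goes back to Kotschick \cite{Kotschick}. We recall it together with a weakening that also covers amenable groups. Throughout, ${}^tH=tHt^{-1}$.

\begin{defi}[commuting conjugates]\label{def:cc}
A group $\Gamma$ has \emph{commuting conjugates} if every finitely generated subgroup $H\leq\Gamma$ admits $t\in\Gamma$ with $[H,{}^tH]=1$. It has \emph{amenably commuting conjugates} if every such $H$ admits $t\in\Gamma$ such that the group $[H,{}^tH]$ is amenable.
\end{defi}

Commuting conjugates force the vanishing of stable commutator length \cite{Kotschick} and of $H^2_b(\Gamma;\R)$ \cite{FFL}. Monod pointed out that there was no reason to expect more in general, either in higher degrees or with coefficients \cite[p.~664]{Monod22}. Campagnolo, Fournier-Facio, Lodha and Moraschini obtained vanishing in all positive degrees, with separable dual coefficients, under the stronger hypothesis of \emph{commuting cyclic conjugates} \cite[Theorem 1.3]{CFFLM}. This asks for $t$ and $m\in\Z_{\geq2}\cup\{\infty\}$ such that $H$ commutes with ${}^{t^p}H$ for $1\leq p<m$, and with $t^m$ if $m$ is finite. They also showed that the norms of primitives are controlled by non-explicit constants depending only on the degree \cite[Theorem 4.4]{CFFLM}. Work of Bogliolo extends the vanishing to semi-separable coefficients \cite{Bogliolo}. To our knowledge, these are the strongest criteria of this kind in the literature.

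We show that no hypothesis on the powers of $t$ is needed. The natural coefficients for the argument are the following.

\begin{defi}[tame coefficients]\label{def:tame}
Let $F$ be a Banach space with a linear isometric action of $\Gamma$. The dual module $E=F^*$ is \emph{tame} if, for every $x\in F$, every sequence in the orbit $\Gamma x$ has a weakly Cauchy subsequence.
\end{defi}

Separable dual modules, semi-separable modules and reflexive modules are tame. So is $F^*$ whenever $F$ contains no isomorphic copy of $\ell^1$ (Lemma \ref{lem:tame}). Recall that the \emph{vanishing modulus} $\|H^n_b(\Gamma;E)\|$ is the least $K\in[0,\infty]$ such that every bounded $n$-cocycle $c$ has a primitive of norm at most $K\|c\|_\infty$ \cite{FFLM,MN,CFFLM}.

\begin{thm}[Main Theorem]\label{thm:main}
Let $\Gamma$ be a group with commuting conjugates, or more generally with amenably commuting conjugates. Let $E$ be a tame dual Banach $\Gamma$-module. Then for all $n\geq1$,
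\[
H^n_b(\Gamma;E)=0\qquad\text{and}\qquad\|H^n_b(\Gamma;E)\|\leq n.
\]
\end{thm}

There are groups with commuting conjugates but without commuting cyclic conjugates \cite[Proposition 3.6]{companion}. Thus Theorem \ref{thm:main} has a strictly weaker hypothesis than the theorem of \cite{CFFLM}, in addition to allowing more coefficients and giving an explicit constant.

\subsection{Optimality}
The bound on primitives is sharp, even in the setting of \cite{CFFLM}, and the class of coefficients is sharp in terms of Banach spaces.

\begin{thm}[optimality]\label{thm:optimal}
There is a countable group $\Gamma$ with commuting cyclic conjugates that admits:
\begin{enumerate}
\item a separable reflexive Banach $\Gamma$-module $E$ with $\|H^n_b(\Gamma;E)\|=n$ for every $n\geq1$;
\item a linear isometric action on $\ell^1$ with $H^n_b(\Gamma;(\ell^1)^*)\neq0$ for every $n\geq2$.
\end{enumerate}
\end{thm}

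By (1), the best constant in \cite[Theorem 4.4]{CFFLM} is exactly $n$. Part (2) is a variant of an example of Monod \cite[Section 4.3]{Monod22}. It shows that, among classes of Banach spaces closed under isomorphisms and closed subspaces, the spaces not containing $\ell^1$ form the largest class of preduals for which vanishing holds for all isometric actions of groups with commuting conjugates.

\subsection{Binate groups}
The other classical displacement property is that of binate groups (Definition \ref{def:binate}), which need not have commuting conjugates \cite{companion}. They are boundedly acyclic \cite{FFLM}. We extend this to \emph{weakly almost periodic} modules, namely modules $F^*$ such that all orbits in $F$ are relatively weakly compact. These include all reflexive modules, and $L^\infty(\Omega)$ for probability measure preserving actions.

\begin{thm}[binate groups]\label{thm:binate}
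Let $\Gamma$ be a binate group and let $E$ be a weakly almost periodic dual Banach $\Gamma$-module. Then $H^n_b(\Gamma;E)=0$ and $\|H^n_b(\Gamma;E)\|\leq3n$ for all $n\geq1$.
\end{thm}

We do not know whether this holds for all separable dual modules (Question \ref{q:binate}).

\subsection{Applications}
Theorem \ref{thm:main} applies to any group of compactly supported homeomorphisms that can displace every compact set (Corollary \ref{cor:displace}). It applies to arbitrary products of groups with commuting conjugates, and to their quotients (Corollary \ref{cor:products}). A relative version gives a criterion suited to finitely generated groups (Corollary \ref{cor:coamenable}). With tame coefficients the theorem has content already in degree one, where it produces invariant measures on tame compact spaces (Corollary \ref{cor:measure}).

\subsection{Methods}
The starting point is Monod's idea of using an infinite product of probability spaces, on which commuting copies of a group act coordinatewise \cite{Monod22}. In his proof, and in \cite{CFFLM}, a group permutes the coordinates and ergodicity makes all cochains constant. The cyclicity assumption is what provides this group.

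We replace ergodicity by orthogonality. We evaluate a cocycle on random products of elements taken from infinitely many commuting conjugates of $H$. By Bessel's inequality, conditioning on the $i$-th factor has almost no effect when $i$ is large. Hence on the $i$-th conjugate the cocycle is cohomologous to a nearly constant one, through an explicit homotopy of norm $n$. Conjugating back to $H$ concludes the proof. The lower bound in Theorem \ref{thm:optimal} comes from Bruhat--Tits buildings of large thickness.

\subsection*{Plan of the paper}
Section \ref{sec:prelim} introduces tame modules and the averaging operators. Section \ref{sec:random} contains the estimate on random products. Theorems \ref{thm:main}, \ref{thm:optimal} and \ref{thm:binate} are proved in Sections \ref{sec:main}, \ref{sec:optimal} and \ref{sec:binate}, respectively. The applications are in Section \ref{sec:applications}.

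\section{Preliminaries}\label{sec:prelim}

\subsection{Bounded cohomology with dual coefficients}
Groups are discrete, Banach spaces are real, and actions on them are linear and isometric. A dual module $E=F^*$ carries the contragredient action. We write $C^n_b(\Gamma;E)$ for the space of bounded functions $\Gamma^{n+1}\to E$, with the supremum norm and the coboundary
\[
\delta c(g_0,\dots,g_{n+1})=\sum_{l=0}^{n+1}(-1)^lc(g_0,\dots,\widehat{g_l},\dots,g_{n+1}).
\]
A cochain is \emph{invariant} if $c(gg_0,\dots,gg_n)=g\,c(g_0,\dots,g_n)$ for all $g\in\Gamma$. The invariant cochains form the complex $C^\bullet_b(\Gamma;E)^\Gamma$, whose cohomology is $H^\bullet_b(\Gamma;E)$. Cocycles and their primitives are understood to be bounded and invariant.

Limits in $E$ are weak-$*$ limits, and limits of cochains are pointwise weak-$*$ limits. In this topology closed balls of cochains are compact, and both $\delta$ and the action of each group element are continuous. We fix a free ultrafilter $\U$ on $\N=\{1,2,\dots\}$.

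For $x\in F$ and $v\in E$, put
\[
|v|_x=\sup_{g\in\Gamma}|\langle v,gx\rangle|.
\]
This is a $\Gamma$-invariant seminorm on $E$, and $|\langle v,x\rangle|\leq|v|_x$.

\subsection{Tame modules}
A bounded set is \emph{weakly precompact} if each of its sequences has a weakly Cauchy subsequence. So $F^*$ is tame when all orbits in $F$ are weakly precompact. The name comes from topological dynamics \cite{GM12}. Following Monod \cite{Monod10}, a dual module $E=F^*$ is \emph{semi-separable} if there is an injective equivariant map $E\to F_0^*$ into a separable dual module that is the adjoint of a bounded map $F_0\to F$.

\begin{lemma}[examples of tame modules]\label{lem:tame}
The module $E=F^*$ is tame in each of the following cases:
\begin{enumerate}
\item $F$ contains no subspace isomorphic to $\ell^1$;
\item $E$ is separable, or semi-separable;
\item $E$ is weakly almost periodic, for instance reflexive.
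\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Ad (1)} Rosenthal's theorem \cite{Rosenthal} states that a bounded sequence in a Banach space has a subsequence that is either weakly Cauchy or equivalent to the standard basis of $\ell^1$.

\emph{Ad (2)} If $E$ is separable, a diagonal argument shows that all bounded subsets of $F$ are weakly precompact. In the semi-separable case the map $F_0\to F$ is equivariant and has dense image. So every $x\in F$ is a norm limit of vectors $x_k$ with weakly precompact orbits. Given a sequence $(g_m)$ in $\Gamma$, pass to a diagonal subsequence such that $(g_mx_k)_m$ is weakly Cauchy for every $k$. Since $\|g_mx-g_mx_k\|=\|x-x_k\|$, the sequence $(g_mx)_m$ is weakly Cauchy too.

\emph{Ad (3)} This follows from the Eberlein--\v Smulian theorem.
\end{proof}

Tameness enters the proofs only through the next lemma, a standard form of the Dunford--Pettis property of $L^\infty$.

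\begin{lemma}[uniform Bessel inequality]\label{lem:bessel}
Let $\Omega$ be a probability space, $T\colon F\to L^\infty(\Omega)$ a bounded operator and $B\subset F$ a weakly precompact set. If $(\psi_i)$ is a bounded orthogonal sequence in $L^2(\Omega)$, then
\[
\lim_{i\to\infty}\ \sup_{x\in B}\Big|\int_\Omega\psi_i\cdot Tx\Big|=0.
\]
\end{lemma}

\begin{proof}
Identify the algebra $L^\infty(\Omega)$ with $C(Z)$ for a compact space $Z$. Integration over $\Omega$ becomes a Radon probability measure on $Z$. If $(x_k)$ is weakly Cauchy, then the functions $Tx_k$ are uniformly bounded and converge pointwise on $Z$. By dominated convergence they form a Cauchy sequence for the $L^2$-norm. Hence $T(B)$ is totally bounded in $L^2(\Omega)$. By Bessel's inequality $(\psi_i)$ tends weakly to zero, and this convergence is uniform on totally bounded sets.
\end{proof}

\subsection{Averaging operators}
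From now on, a \emph{measure on $\Gamma$} is a finitely supported probability measure. We identify $g\in\Gamma$ with its Dirac mass and write $g\nu$ for the left translate of $\nu$. A cochain $c$ extends to tuples of measures by integrating in each variable. Invariance and the formula for $\delta$ hold for this extension, and
\begin{equation}\label{eq:lip}
\|c(\mu_0,\dots,\mu_n)-c(\mu'_0,\dots,\mu'_n)\|\leq\|c\|_\infty\sum_{j=0}^n\|\mu_j-\mu'_j\|_1.
\end{equation}
Square brackets denote the signed average over all permutations of the enclosed entries:
\[
c(\dots,[\mu_0,\dots,\mu_m])=\frac1{(m+1)!}\sum_{\tau}\sgn(\tau)\,c(\dots,\mu_{\tau(0)},\dots,\mu_{\tau(m)}).
\]
For a measure $\nu$ on $\Gamma$ and $c\in C^n_b(\Gamma;E)$ with $n\geq1$, define
\begin{align*}
D_\nu c(g_0,\dots,g_n)&=c([g_0\nu,\dots,g_n\nu]),\\
h_\nu c(g_0,\dots,g_{n-1})&=\sum_{j=0}^{n-1}(-1)^jc(g_0,\dots,g_j,[g_j\nu,\dots,g_{n-1}\nu]).
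\end{align*}
The operator $h_\nu$ is the usual prism operator with its upper vertices alternated.

\begin{lemma}[prism identity]\label{lem:prism}
Let $c$ be a cocycle of degree $n\geq1$. Then $D_\nu c$ and $h_\nu c$ are invariant, and
\[
\|D_\nu c\|_\infty\leq\|c\|_\infty,\qquad\|h_\nu c\|_\infty\leq n\|c\|_\infty,\qquad\delta h_\nu c=D_\nu c-c.
\]
\end{lemma}

\begin{proof}
Invariance and the bounds are immediate. Fix $g_0,\dots,g_n$ and write $y_j=g_j\nu$. Alternation commutes with the simplicial boundary. So for $0\leq j\leq n$, the equation $\delta c(g_0,\dots,g_j,[y_j,\dots,y_n])=0$ reads
\begin{align*}
0={}&\sum_{l\leq j}(-1)^lc(g_0,\dots,\widehat{g_l},\dots,g_j,[y_j,\dots,y_n])\\
&-\sum_{l\geq j}(-1)^lc(g_0,\dots,g_j,[y_j,\dots,\widehat{y_l},\dots,y_n]).
\end{align*}
Multiply by $(-1)^j$ and sum over $j$. The terms with $l=j$ telescope to $c([y_0,\dots,y_n])-c(g_0,\dots,g_n)$. For fixed $l$, the terms with $j\neq l$ add up to $-(-1)^lh_\nu c(g_0,\dots,\widehat{g_l},\dots,g_n)$. Therefore $0=D_\nu c-c-\delta h_\nu c$.
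\end{proof}

\section{Random products}\label{sec:random}

In this section we construct the measures to which Lemma \ref{lem:prism} will be applied.

\begin{defi}[almost commuting sequences]
Let $S$ be a non-empty finite set. A sequence of maps $\varphi_i\colon S\to\Gamma$, $i\in\N$, is \emph{almost commuting} if for every $M\in\N$ there is an amenable subgroup $A_M\leq\Gamma$ that is normalized by $\varphi_1(S),\dots,\varphi_M(S)$ and contains $[\varphi_i(s),\varphi_j(s')]$ for all $s,s'\in S$ and $1\leq i<j\leq M$.
\end{defi}

\begin{setup}[random products]\label{setup}
Let $(\varphi_i)$ be almost commuting. Give $S^\N$ the product of the uniform measures. For $\xi\in S^\N$ and $i\leq M$, let
\[
p_M(\xi)=\varphi_1(\xi_1)\varphi_2(\xi_2)\cdots\varphi_M(\xi_M),
\]
and let $p_{i,M}(\xi)$ be the same product with the $i$-th factor omitted. The factors commute modulo $A_M$, so
\[
p_M(\xi)=\varphi_i(\xi_i)\,p_{i,M}(\xi)\,a
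\]
for some $a\in A_M$. For fixed $M$, only finitely many elements $a$ occur. By amenability, choose a measure $\lambda_M$ on $A_M$ with $\|a\lambda_M-\lambda_M\|_1\leq1/M$ for all of them. If the sets $\varphi_i(S)$ commute pairwise, we take $A_M$ trivial. Define measures on $\Gamma$ by
\[
\nu_M=\mathbb{E}\big(p_M(\xi)\lambda_M\big),\qquad\nu_{i,M}=\mathbb{E}\big(p_{i,M}(\xi)\lambda_M\big).
\]
Since $p_{i,M}(\xi)$ does not depend on $\xi_i$, for every $s\in S$ we have
\begin{equation}\label{eq:cond}
\big\|\mathbb{E}\big(p_M(\xi)\lambda_M\mid\xi_i=s\big)-\varphi_i(s)\nu_{i,M}\big\|_1\leq1/M.
\end{equation}
\end{setup}

\begin{prop}[late factors have no influence]\label{prop:key}
In Setup \ref{setup}, let $E=F^*$ be a tame $\Gamma$-module and let $c\in C^n_b(\Gamma;E)$, not necessarily invariant. Let $s_0,\dots,s_n\in S$ and put
\[
v_i=\lim_{M\to\U}\Big(c\big(\varphi_i(s_0)\nu_{i,M},\dots,\varphi_i(s_n)\nu_{i,M}\big)-c(\nu_M,\dots,\nu_M)\Big).
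\]
Then $|v_i|_x\to0$ as $i\to\infty$, for every $x\in F$.
\end{prop}

\begin{proof}
Let $\Omega=(S^\N)^{n+1}$ with the product measure. Define operators $T_M\colon F\to L^\infty(\Omega)$ by
\[
(T_My)(\xi^0,\dots,\xi^n)=\big\langle c\big(p_M(\xi^0)\lambda_M,\dots,p_M(\xi^n)\lambda_M\big),y\big\rangle.
\]
They have norm at most $\|c\|_\infty$. So the weak-$*$ limit $Ty=\lim_{M\to\U}T_My$ defines a bounded operator $T\colon F\to L^\infty(\Omega)$.

Let $\Omega_i$ be the event $\{\xi^0_i=s_0,\dots,\xi^n_i=s_n\}$, and let
\[
\psi_i=|S|^{n+1}\mathbf{1}_{\Omega_i}-1.
\]
The functions $\psi_i$ are independent, uniformly bounded and of mean zero. Hence they form a bounded orthogonal sequence in $L^2(\Omega)$.

The integral of $\psi_i\cdot T_My$ is the mean of $T_My$ conditioned on $\Omega_i$, minus its unconditional mean. In both cases the variables $\xi^0,\dots,\xi^n$ are independent. The unconditional mean is therefore $\langle c(\nu_M,\dots,\nu_M),y\rangle$. By \eqref{eq:lip} and \eqref{eq:cond}, for $M\geq i$ the conditional mean differs from
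\[
\big\langle c\big(\varphi_i(s_0)\nu_{i,M},\dots,\varphi_i(s_n)\nu_{i,M}\big),y\big\rangle
\]
by at most $(n+1)\|c\|_\infty\|y\|/M$. Letting $M\to\U$ gives
\[
\langle v_i,y\rangle=\int_\Omega\psi_i\cdot Ty\qquad\text{for all }y\in F.
\]
We conclude by Lemma \ref{lem:bessel}, applied to the weakly precompact set $B=\Gamma x$.
\end{proof}

\begin{cor}[alternated averages tend to zero]\label{cor:key}
In the situation of Proposition \ref{prop:key}, suppose that $n\geq1$. Then for every $x\in F$,
\[
\lim_{i\to\infty}\Big|\lim_{M\to\U}D_{\nu_{i,M}}c\big(\varphi_i(s_0),\dots,\varphi_i(s_n)\big)\Big|_x=0.
\]
\end{cor}

\begin{proof}
Apply Proposition \ref{prop:key} to each permutation of $(s_0,\dots,s_n)$ and take the signed average. The terms $c(\nu_M,\dots,\nu_M)$ cancel because $n\geq1$.
\end{proof}

\section{Commuting conjugates and bounded acyclicity}\label{sec:main}

We first prove a relative statement, and then check that it applies to the whole group.

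\begin{thm}[relative vanishing]\label{thm:relative}
Let $\Lambda\leq\Gamma$. Suppose that for every non-empty finite subset $S\subset\Lambda$ there are $t_1,t_2,\ldots\in\Gamma$ such that the maps $S\to\Gamma$, $s\mapsto{}^{t_i}s$, form an almost commuting sequence. Let $E$ be a tame $\Gamma$-module and let $c\in C^n_b(\Gamma;E)^\Gamma$ be a cocycle, $n\geq1$. Then there is $b\in C^{n-1}_b(\Gamma;E)^\Gamma$ such that
\[
\|b\|_\infty\leq n\|c\|_\infty\qquad\text{and}\qquad\delta b=c\ \text{ on }\Lambda^{n+1}.
\]
In particular, the restriction $H^n_b(\Gamma;E)\to H^n_b(\Lambda;E)$ is zero.
\end{thm}

\begin{proof}
Let $\mathcal B$ be the compact set of invariant $(n-1)$-cochains of norm at most $n\|c\|_\infty$. Fix $S$ and $(t_i)$ as in the statement, and use Setup \ref{setup} with $\varphi_i(s)={}^{t_i}s$. Put
\[
b_i=-\lim_{M\to\U}h_{t_i^{-1}\nu_{i,M}}c.
\]
By Lemma \ref{lem:prism}, we have $b_i\in\mathcal B$ and $c-\delta b_i=\lim_{M\to\U}D_{t_i^{-1}\nu_{i,M}}c$.

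For $s\in S$ we have $st_i^{-1}=t_i^{-1}\varphi_i(s)$. Since $c$ is invariant, it follows that for all $s_0,\dots,s_n\in S$,
\[
(c-\delta b_i)(s_0,\dots,s_n)=t_i^{-1}\lim_{M\to\U}D_{\nu_{i,M}}c\big(\varphi_i(s_0),\dots,\varphi_i(s_n)\big).
\]
The seminorms $|\cdot|_x$ are $\Gamma$-invariant, so Corollary \ref{cor:key} shows that the left-hand side tends to $0$ as $i\to\infty$. Thus any cluster point of $(b_i)$ belongs to
\[
\mathcal B_S=\{b\in\mathcal B:\delta b=c\text{ on }S^{n+1}\}.
\]
The sets $\mathcal B_S$ are therefore non-empty. They are closed, and $\mathcal B_{S\cup S'}\subset\mathcal B_S\cap\mathcal B_{S'}$. By compactness they have a common point, which is the required cochain.
\end{proof}

The last step is the compactness argument used for directed unions in \cite[Proposition 4.13]{FFLM}.

\begin{lemma}[from one conjugate to infinitely many]\label{lem:iterate}
If $\Gamma$ has amenably commuting conjugates, then $\Lambda=\Gamma$ satisfies the hypothesis of Theorem \ref{thm:relative}.
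\end{lemma}

\begin{proof}
Let $S\subset\Gamma$ be finite and non-empty, and let $L_0=\langle S\rangle$. Given the finitely generated group $L_{i-1}\geq L_0$, choose $t_i$ such that $[L_{i-1},{}^{t_i}L_{i-1}]$ is amenable, and put
\[
H_i={}^{t_i}L_0,\qquad L_i=\langle L_{i-1},H_i\rangle,\qquad B_i=[L_{i-1},H_i].
\]
The group $B_i$ is amenable. It is normal in $L_i$, because $[X,Y]$ is normal in $\langle X,Y\rangle$ for any two subgroups $X$ and $Y$.

Let $A_0=1$ and $A_i=A_{i-1}B_i$. We claim that $A_i$ is an amenable normal subgroup of $L_i$. Assume this for $i-1$. Then $A_i$ is a subgroup, and it is amenable as an extension of a quotient of $A_{i-1}$ by $B_i$. In $L_i/B_i$, the image of $A_{i-1}$ is normalized by the image of $L_{i-1}$ and centralized by the image of $H_i$. So $A_i$ is normal in $L_i$, which proves the claim.

For $1\leq i<j\leq M$ we have $[H_i,H_j]\leq B_j\leq A_M$. Hence the maps $s\mapsto{}^{t_i}s$ are almost commuting.
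\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Combine Lemma \ref{lem:iterate} with Theorem \ref{thm:relative}.
\end{proof}

\section{Optimality}\label{sec:optimal}

Let $\Lambda$ be the direct sum of one copy of each finitely presented group. Throughout this section,
\[
\Gamma=\Big(\bigoplus_\N\Lambda\Big)\rtimes\mathrm{Sym}_{\mathrm{fin}}(\N),
\]
where $\mathrm{Sym}_{\mathrm{fin}}(\N)$ is the group of finitely supported permutations. This group is countable and contains every finitely presented group. A finitely generated subgroup involves only the coordinates $1,\dots,m$, for some $m$. The involution exchanging these with $m+1,\dots,2m$ shows that $\Gamma$ has commuting cyclic conjugates.

\begin{prop}[lower bound for the vanishing modulus]\label{prop:lower}
For every $n\geq2$ and every prime $p$, there is a Banach $\Gamma$-module $E$, isomorphic as a Banach space to $\ell^2$, such that
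\[
\|H^n_b(\Gamma;E)\|\geq n-4n^4/p.
\]
\end{prop}

We fix $n$ and $p$, and prove this in the next two subsections.

\subsection{Labelling the chambers of a building}
The Bruhat--Tits building $Y_0$ of $\SL_n(\Q_p)$ is a contractible, locally finite simplicial complex of dimension $n-1$. Its vertices have types $0,\dots,n-1$. Every \emph{chamber} (top-dimensional simplex) has one vertex of each type, and every \emph{panel} (simplex of codimension one) lies in exactly $p+1$ chambers. The group $\SL_n(\Q_p)$ acts on $Y_0$ properly and cocompactly, preserving types \cite{AB}.

This group has a cocompact lattice \cite{BH}, which is finitely presented because of its action on $Y_0$. By Selberg's lemma we may take the lattice to be torsion-free. Call it $\Lambda_0$ and embed it in $\Gamma$. The induced complex
\[
Y=\Gamma\times_{\Lambda_0}Y_0
\]
is a disjoint union of copies of $Y_0$. The group $\Gamma$ acts freely on its simplices, with finitely many orbits, and preserves types. Let $\Ch$ be the set of chambers of $Y$. For $\Delta\in\Ch$, let $\partial_i\Delta$ be the panel opposite to the vertex of type $i$.

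Choose an equivariant map $\pi$ from the vertices of $Y$ to $\Gamma$ that takes different values on distinct vertices at distance at most $2$. This is possible: we choose the values on orbit representatives one at a time, and at each step only finitely many elements of $\Gamma$ are forbidden. For a simplex $\rho$, let $\pi\rho$ be the tuple of images of its vertices, ordered by type. Say that $g\in\Gamma$ is \emph{incident} to a chamber $\Delta$ if it is an entry of $\pi\Delta$. Every $g$ is incident to the same finite number $d$ of chambers.

\begin{lemma}[labels]\label{lem:labels}
There is a $\Gamma$-invariant map $\ell\colon\Gamma\times\Ch\to\{0,\dots,n-1\}$ such that:
\begin{enumerate}
\item if $v$ is a vertex of $\Delta$, then $\ell(\pi(v),\Delta)$ is the type of $v$;
\item for every $g\in\Gamma$, the map $\Delta\mapsto\partial_{\ell(g,\Delta)}\Delta$ is at most two-to-one.
\end{enumerate}
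\end{lemma}

\begin{proof}
The complex $Y$ has dimension $n-1\geq1$ and contractible components. So the boundary map is injective on real $(n-1)$-chains. Consequently, any $m$ chambers have at least $m$ panels in total. By the marriage theorem for families of finite sets \cite{Hall}, there is $\ell_0\colon\Ch\to\{0,\dots,n-1\}$ such that $\Delta\mapsto\partial_{\ell_0(\Delta)}\Delta$ is injective.

If $g$ is incident to $\Delta$, define $\ell(g,\Delta)$ by (1). Otherwise put $\ell(g,\Delta)=\ell_0(g^{-1}\Delta)$. This is invariant. For fixed $g$, the map in (2) is injective on the chambers not incident to $g$. It is also injective on the incident ones: otherwise two vertices opposite to the same panel would both have image $g$ under $\pi$, although they are at distance at most $2$.
\end{proof}

\subsection{A cocycle without small primitives}
Let $E$ be the space $\ell^2(\Ch)$ with the norm
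\[
\|u\|=\max\Big\{\|u\|_\infty,\ \frac{\|u\|_2}{\sqrt{(n+1)d}},\ \frac1{2(n+1)}\sup_{\rho}\Big|\sum_{\Delta\supset\rho}u(\Delta)\Big|\Big\},
\]
where $\rho$ runs over the panels. This norm is invariant and equivalent to $\|\cdot\|_2$. Thus $E$ is a separable reflexive module.

For $i_0,\dots,i_{n-1}\in\{0,\dots,n-1\}$, let $\sgn(i_0,\dots,i_{n-1})$ be the sign if the tuple is a permutation, and $0$ otherwise. Let $\chi(g,\Delta)$ be $1$ if $g$ is incident to $\Delta$, and $0$ otherwise. Define an invariant $(n-1)$-cochain by
\[
b(g_0,\dots,g_{n-1})(\Delta)=\Big(\sum_{j=0}^{n-1}\chi(g_j,\Delta)\Big)\sgn\big(\ell(g_0,\Delta),\dots,\ell(g_{n-1},\Delta)\big).
\]

\begin{lemma}[norm estimates]\label{lem:norms}
We have $\|b\|_\infty\leq n$ and $\|\delta b\|_\infty\leq1$.
\end{lemma}

\begin{proof}
Fix $g_0,\dots,g_n$ and $\Delta$. Write $i_j=\ell(g_j,\Delta)$, $\chi_j=\chi(g_j,\Delta)$ and
\[
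e_j=(-1)^j\sgn(i_0,\dots,\widehat{i_j},\dots,i_n).
\]
If some type is missing among the $i_j$, then all $e_j$ vanish. Otherwise exactly one type is repeated, say $i_j=i_{j'}$ with $j<j'$. Then $e_j=-e_{j'}=\pm1$ and the other terms vanish. In both cases $\sum_je_j=0$, so
\[
\delta b(g_0,\dots,g_n)(\Delta)=\sum_je_j\Big(\sum_k\chi_k-\chi_j\Big)=-\sum_je_j\chi_j\in\{-1,0,1\}.
\]
If this value is non-zero, then some $g_j$ is incident to $\Delta$, and every type occurs among the $i_j$. The first condition holds for at most $(n+1)d$ chambers. By Lemma \ref{lem:labels}(2), the second holds for at most $2(n+1)$ of the chambers containing a given panel. Hence $\|\delta b(g_0,\dots,g_n)\|\leq1$. The values of $b$ satisfy the same restrictions on their support, and they are functions bounded by $n$. So $\|b\|_\infty\leq n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
For $a\in C^{n-1}_b(\Gamma;E)^\Gamma$, the number $a(\pi\Delta)(\Delta)$ depends only on the orbit of $\Delta$. Let $N=|\Gamma\backslash\Ch|$ and define
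\[
\Phi(a)=\frac1N\sum_{\Delta\in\Gamma\backslash\Ch}a(\pi\Delta)(\Delta).
\]
Then $|\Phi(a)|\leq\|a\|_\infty$, and $\Phi(b)=n$ by Lemma \ref{lem:labels}(1).

Let $\mathcal P_i$ be the set of panels with no vertex of type $i$. The action is free, so $\mathcal P_i$ consists of $N/(p+1)$ orbits. For $\gamma\in C^{n-2}_b(\Gamma;E)^\Gamma$ we have
\[
\Phi(\delta\gamma)=\frac1N\sum_{i=0}^{n-1}(-1)^i\sum_{\rho\in\Gamma\backslash\mathcal P_i}\ \sum_{\Delta\supset\rho}\gamma(\pi\rho)(\Delta).
\]
The third term in the norm of $E$ bounds the innermost sum, and gives
\begin{equation}\label{eq:phi}
|\Phi(\delta\gamma)|\leq\frac{2n(n+1)}{p+1}\|\gamma\|_\infty.
\end{equation}

Let $K=\|H^n_b(\Gamma;E)\|$. By Theorem \ref{thm:main} we have $K\leq n$. By Lemma \ref{lem:norms}, the cocycle $\delta b$ has a primitive $b'$ with $\|b'\|_\infty\leq K$. Then $b-b'$ is a cocycle of degree $n-1\geq1$ and of norm at most $2n$. Applying Theorem \ref{thm:main} again, we write $b-b'=\delta\gamma$ with $\|\gamma\|_\infty\leq2n(n-1)$. Now \eqref{eq:phi} yields
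\[
K\geq\Phi(b')=n-\Phi(\delta\gamma)\geq n-\frac{4n^2(n^2-1)}{p+1}\geq n-\frac{4n^4}{p}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:optimal}}

\begin{proof}[Proof of (1)]
In degree one, consider the module $\ell^r(\Gamma)$ for an integer $r\geq2$, and the cochain $b(g)=\mathbf 1_{\{g\}}$. There are no non-zero invariant vectors, so $b$ is the only primitive of $\delta b$. Hence $\|H^1_b(\Gamma;\ell^r(\Gamma))\|\geq2^{-1/r}$.

Let $E$ be the $\ell^2$-sum of these modules and of the modules from Proposition \ref{prop:lower}, over all $r$, $n$ and $p$. It is separable and reflexive. Each summand is the image of an equivariant projection of norm one, so its vanishing moduli are bounded by those of $E$. Letting $r$ and $p$ tend to infinity gives $\|H^n_b(\Gamma;E)\|\geq n$ for all $n\geq1$. The reverse inequality is Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of (2)]
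For $n\geq2$, let $\Lambda_n\leq\Gamma$ be the fundamental group of a closed oriented hyperbolic $n$-manifold. The volume class shows that $H^n_b(\Lambda_n;\R)\neq0$ \cite{Gromov}. By Eckmann--Shapiro induction \cite[Proposition 10.1.3]{Monod01},
\[
H^n_b\big(\Gamma;\ell^\infty(\Gamma/\Lambda_n)\big)\cong H^n_b(\Lambda_n;\R).
\]
The $\Gamma$-set $X=\bigsqcup_n\Gamma/\Lambda_n$ is countably infinite, and each $\ell^\infty(\Gamma/\Lambda_n)$ is an equivariant direct summand of $\ell^1(X)^*$. So the action on $\ell^1(X)$ is as required.
\end{proof}

\section{Binate groups}\label{sec:binate}

\begin{defi}[binate groups {\cite{Berrick}}]\label{def:binate}
A group $\Gamma$ is \emph{binate} if every finitely generated subgroup $H\leq\Gamma$ admits a homomorphism $f\colon H\to\Gamma$ and an element $t\in\Gamma$ such that $[H,f(H)]=1$ and ${}^tf(h)=hf(h)$ for all $h\in H$.
\end{defi}

Here the commuting copies of $H$ are not conjugate to $H$, and we compare them with $H$ through the homomorphism $h\mapsto hf(h)$. This twists the action on the coefficients. To remove the twist we use the theorem of Ryll-Nardzewski that the weakly almost periodic functions on any group carry a two-sided invariant mean \cite[Section 3.1]{Greenleaf}.

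\begin{proof}[Proof of Theorem \ref{thm:binate}]
The module $E=F^*$ is tame by Lemma \ref{lem:tame}. Let $c$ be a cocycle of degree $n\geq1$, let $S\subset\Gamma$ be finite and non-empty, and let $H=\langle S\rangle$. We will find $b_S\in C^{n-1}_b(H;E)^H$ with
\begin{equation}\label{eq:goal}
\|b_S\|_\infty\leq3n\|c\|_\infty\qquad\text{and}\qquad\delta b_S=c\ \text{ on }S^{n+1}.
\end{equation}
This suffices. Indeed, extend each $b_S$ by zero to $\Gamma^n$. Any cluster point of the resulting net, as $S$ exhausts $\Gamma$, is a $\Gamma$-invariant primitive of $c$ with the same bound.

Let $H_0=H$. Inductively, let $f_i$ and $t_i$ be given by Definition \ref{def:binate} for $H_{i-1}$, and put $H_i=\langle H_{i-1},f_i(H_{i-1})\rangle$. The groups $H,f_1(H),f_2(H),\dots$ commute pairwise. Let $N$ be the group generated by all the $f_i(H)$, and define homomorphisms
\[
\theta_i\colon H\to\Gamma,\qquad\theta_i(h)=hf_i(h)={}^{t_i}f_i(h).
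\]
We use Setup \ref{setup} with $\varphi_i=f_i|_S$. Put
\[
z=\lim_{M\to\U}D_{\nu_M}c,\qquad a_i=\lim_{M\to\U}\big(h_{\nu_{i,M}}c-h_{t_i\nu_{i,M}}c\big).
\]
The cochains $a_i$ are $\Gamma$-invariant and have norm at most $2n\|c\|_\infty$.

\medskip
{\bf Claim}: For all $\sigma\in S^{n+1}$ and $x\in F$, we have $|\delta a_i(\theta_i\sigma)-z(\sigma)|_x\to0$.

\medskip
\emph{Proof of the claim:} By Lemma \ref{lem:prism} and the identity $\theta_i(s)t_i=t_if_i(s)$,
\[
\delta a_i(\theta_i\sigma)=\lim_{M\to\U}D_{\nu_{i,M}}c(\theta_i\sigma)-t_i\lim_{M\to\U}D_{\nu_{i,M}}c(f_i\sigma).
\]
The second term tends to zero for $|\cdot|_x$, by Corollary \ref{cor:key}. For the first, write $\sigma=(s_0,\dots,s_n)$ and apply Proposition \ref{prop:key} to the cochain $(g_0,\dots,g_n)\mapsto c(s_0g_0,\dots,s_ng_n)$. It shows that
\[
\lim_{M\to\U}\Big(c\big(\theta_i(s_0)\nu_{i,M},\dots,\theta_i(s_n)\nu_{i,M}\big)-c(s_0\nu_M,\dots,s_n\nu_M)\Big)
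\]
tends to zero for $|\cdot|_x$. Taking the signed average over the permutations of $\sigma$ proves the claim.

\medskip
Let $m$ be a mean on $\ell^\infty(N)$ extending the invariant mean on weakly almost periodic functions. Define a linear contraction $P\colon E\to E$ by
\[
\langle Pv,x\rangle=m\big(u\mapsto\langle uv,x\rangle\big).
\]
The function on the right is weakly almost periodic, because $Nx$ is relatively weakly compact. Hence $Pu=P$ for all $u\in N$. Moreover $P$ commutes with $H$, and $|\langle Pv,x\rangle|\leq|v|_x$. In particular $P\theta_i(h)=hP$ for $h\in H$, so the cochains $\sigma\mapsto Pa_i(\theta_i\sigma)$ on $H^n$ are $H$-invariant. Let $a$ be a cluster point of them. Then $\|a\|_\infty\leq2n\|c\|_\infty$, and the claim gives
\[
\delta a=P\circ z\quad\text{on }S^{n+1}.
\]

It remains to compare $P\circ z$ with $c$. For $u\in N$, let $b_u=\lim_{M\to\U}h_{u\nu_M}c$. Since $u$ commutes with $H$, for $\sigma\in H^{n+1}$ we have
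\[
u\,z(\sigma)=\lim_{M\to\U}D_{u\nu_M}c(\sigma)=c(\sigma)+\delta b_u(\sigma).
\]
Average over $u$ with respect to $m$, in the weak-$*$ sense. We obtain an invariant cochain $b$ with $\|b\|_\infty\leq n\|c\|_\infty$ such that $P\circ z=c+\delta b$ on $H^{n+1}$. Then $b_S=a-b|_{H^n}$ satisfies \eqref{eq:goal}.
\end{proof}

The operator $P$ is the only place where more than tameness was used.

\begin{question}\label{q:binate}
Does Theorem \ref{thm:binate} hold for all separable dual modules, or for all tame modules?
\end{question}

\section{Applications}\label{sec:applications}

Call a group \emph{tamely acyclic} if its bounded cohomology vanishes in all positive degrees for all tame dual modules.

\subsection{Transformation groups}
The dynamical criterion of \cite[Section 5]{CFFLM} requires control on the powers of the displacing element. This is no longer necessary.

\begin{cor}[displaceable compact sets]\label{cor:displace}
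Let $X$ be a topological space and let $\Gamma$ be a group of compactly supported homeomorphisms of $X$. Suppose that every compact $K\subset X$ admits $t\in\Gamma$ with $t(K)\cap K=\varnothing$. Then $\Gamma$ is tamely acyclic.
\end{cor}

\begin{proof}
A finitely generated subgroup $H$ is supported in a compact set $K$. The groups $H$ and ${}^tH$ have disjoint supports, so they commute and Theorem \ref{thm:main} applies.
\end{proof}

For example, this covers the group of compactly supported Hamiltonian diffeomorphisms of any symplectic manifold whose compact subsets are all Hamiltonian displaceable.

\subsection{Products and quotients}
Commuting cyclic conjugates do not pass to products \cite[Proposition 3.6]{companion}, but commuting conjugates do.

\begin{cor}[products and quotients]\label{cor:products}
Let $(\Gamma_j)_{j\in J}$ be any family of groups with commuting conjugates. Then every quotient of $\prod_j\Gamma_j$, in particular every ultraproduct of the $\Gamma_j$, is tamely acyclic.
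\end{cor}

\begin{proof}
A finitely generated subgroup of the product has finitely generated projections, so a conjugating element can be chosen coordinatewise. For a quotient, lift a finite generating set and project the conjugating element. In both cases we get commuting conjugates, and Theorem \ref{thm:main} applies.
\end{proof}

\subsection{Co-amenable subgroups}
A subgroup $\Lambda\leq\Gamma$ is \emph{co-amenable} if $\Gamma/\Lambda$ carries an invariant mean. In that case restriction to $\Lambda$ is injective in bounded cohomology with dual coefficients \cite[Proposition 3]{MP}. Together with Theorem \ref{thm:relative}, this gives:

\begin{cor}[co-amenable subgroups]\label{cor:coamenable}
Let $\Lambda\leq\Gamma$ be co-amenable. Suppose that for every finitely generated $H\leq\Lambda$ there are $t_1,t_2,\ldots\in\Gamma$ such that $[{}^{t_i}H,{}^{t_j}H]=1$ whenever $i\neq j$. Then $\Gamma$ is tamely acyclic.
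\end{cor}

The case $t_i=t^i$, with $t$ independent of $H$ and with separable coefficients, is \cite[Theorem 4]{Monod22}. In particular the wreath products $\Lambda\wr\Z$ and Thompson's group $F$, which satisfy the hypotheses of that theorem, are tamely acyclic.

\subsection{Invariant measures}
A compact Hausdorff $\Gamma$-space $X$ is \emph{tame} if every orbit in $C(X)$ is weakly precompact \cite{GM12}. Examples include orientation-preserving actions on the circle \cite{GM18}.

\begin{cor}[invariant measures]\label{cor:measure}
A tamely acyclic group preserves a probability measure on every non-empty tame compact space on which it acts. This holds in particular for groups with amenably commuting conjugates.
\end{cor}

\begin{proof}
The module $E=(C(X)/\R)^*$ of signed Radon measures of total mass zero is tame. Let $\varepsilon$ be a Dirac mass on $X$. The cocycle $c(g_0,g_1)=g_1\varepsilon-g_0\varepsilon$ has a primitive $b$, and then $\varepsilon-b(1)$ is an invariant signed measure of total mass one. Its total variation, normalized, is an invariant probability measure.
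\end{proof}

\end{document}
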